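# Bernstein theorems for stable minimal junctions up to $\mathbb R^7$, and the role of the angle condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Wang proved that a complete stable minimal multiple junction surface in $\mathbb R^3$ with equilibrium angles and quadratic area growth is flat. For compact junctions we prove Bernstein theorems in $\mathbb R^{n+1}$, $n\le 6$. They cover triple junctions and, when the ends are embedded, any number of sheets meeting at arbitrary varying angles. In $\mathbb R^3$ no growth hypothesis is needed. For $n\le10$ we also classify stable varifolds in a slab, with no restriction on the singular set. Two non-flat stable examples show that neither the angle condition nor the area growth condition can be dropped in general.

## 1. Introduction

### Setting

A *multiple junction hypersurface* $M=(\theta_1\Sigma_1,\dots,\theta_q\Sigma_q;\Gamma)$ consists of oriented $n$-manifolds $\Sigma_i$, the *sheets*, glued along a common nonempty oriented boundary $\Gamma$. It carries weights $\theta_i>0$ and a continuous map $x:M\to\mathbb R^{n+1}$ that is a smooth immersion on each sheet. We assume that $M$ is connected.

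Let $\tau_i$ be the outer conormal of $\Sigma_i$ and $\nu_i$ its unit normal. Along $\Gamma$ we have $\nu_i=J\tau_i$, where $J$ is a quarter turn in the normal plane of $\Gamma$. We say that $M$

- is *minimal* if the sheets are minimal and $\sum\theta_i\tau_i=0$;
- has *equilibrium angles* if all $\tau_i\cdot\tau_j$ are constant on $\Gamma$, which is automatic for minimal $M$ with $q=3$;
- has *Euclidean volume growth* if $\operatorname{Vol}\{|x|\le R\}\le CR^n$ for $R\ge1$.

A minimal $M$ is *stable* if every compactly supported variation has nonnegative second variation of weighted area. By [W1, §3], in every dimension this second variation equals
$$
Q(\phi)=\sum_i\theta_i\Big(\int_{\Sigma_i}\big(|\nabla\phi_i|^2-|A|^2\phi_i^2\big)+\int_\Gamma k_i\phi_i^2\Big),\qquad k_i=-H_\Gamma\cdot\tau_i. \tag{1}
$$
Here $H_\Gamma$ is the mean curvature vector of $\Gamma$ and the $\phi_i$ are the normal speeds. The speeds that occur, called *admissible*, are those with $\phi_i=X\cdot\nu_i$ on $\Gamma$ for a single vector field $X$. Note that $\sum\theta_ik_i=0$.

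By a *stable varifold* we mean a stationary rectifiable $n$-varifold in $\mathbb R^{n+1}$, with multiplicity bounded away from zero, whose second variation along $x+tX(x)$ is nonnegative for all $X\in C_c^\infty(\mathbb R^{n+1},\mathbb R^{n+1})$. A properly immersed stable $M$ defines one.

### Known results

The main theorem of [W1] states that a complete stable $M\subset\mathbb R^3$ with compact $\Gamma$, equilibrium angles and quadratic area growth has flat sheets. In [W2], Wang removed the compactness of $\Gamma$ and also treated orientable Plateau surfaces with tetrahedral points. That work is still in $\mathbb R^3$, with constant angles and quadratic area growth. In [W1, §7] he asks whether the area growth can be derived from stability, and whether there is a theorem for $n>2$.

To my knowledge, the results available for $n>2$ do not cover general junctions. There are Bernstein theorems for capillary hypersurfaces, whose boundary lies in a fixed hyperplane [WZ, LLX]. Colding and Minicozzi [CM] proved that proper two-sided stable hypersurfaces of sublinear height are flat in all dimensions. They require the singular set to have locally finite $\mathcal H^{n-2}$ measure, which excludes junctions.

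### New results

**Theorem A.** *Let $2\le n\le6$, and let $M$ be a complete stable minimal multiple junction hypersurface in $\mathbb R^{n+1}$ with $\Gamma$ compact. If $n\geq3$, assume Euclidean volume growth.*

*(a) If $M$ is embedded outside a compact set, then all sheets are flat. No condition on the angles is needed.*

*(b) $M$ cannot consist of three connected sheets that are pairwise transversal along $\Gamma$. No embeddedness is needed.*

*(c) If $n=2$ and $M$ has equilibrium angles, then all sheets are flat.*

Part (c) is the main theorem of [W1] without the area growth hypothesis; it is the easy part. Parts (a) and (b) answer the higher-dimensional question for these two classes. The next result shows that the angle condition of [W1, W2] cannot be removed for immersed ends.

**Theorem B.** *For every $n\ge2$ there is a complete, stable, non-flat minimal multiple junction hypersurface in $\mathbb R^{n+1}$ with $n+2$ connected sheets, integer weights, Euclidean volume growth, and $\Gamma$ an embedded sphere.*

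Thus in $\mathbb R^3$ the Bernstein property for compact junctions holds for three transversal sheets and fails for four sheets.

The proof of Theorem A(a) uses no structure of the singular set. In a slab, the singular set need not even be compact.

**Theorem C.** *Let $V$ be a stable varifold in $\mathbb R^{n+1}$.*

*(i) Let $2\le n\le10$. Suppose that $V$ lies in a slab, and that $V$ is integral or has Euclidean volume growth. Then its support is a finite union of parallel hyperplanes.*

*(ii) Let $2\le n\le6$. Suppose that the support is connected and is a smooth embedded hypersurface outside a compact set. If $n\ge3$, assume Euclidean volume growth. Then the support is a hyperplane.*

Finally, for noncompact $\Gamma$, stability does not imply quadratic area growth.

**Theorem D.** *For every $q\geq5$ there is a complete, stable, non-flat minimal multiple junction surface in $\mathbb R^3$ with $q$ sheets of weight one meeting at equal angles $2\pi/q$. The sheets and $\Gamma$ have infinitely many components, and the area grows at least exponentially.*

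These theorems do not subsume the noncompact results of [W2]. Two cases are not settled here: triple junctions in $\mathbb R^3$ with noncompact $\Gamma$ and arbitrary growth, and equilibrium angles with $q\ge4$, $n\geq3$ and intersecting ends.

## 2. A dilation inequality

We test stability with a dilation in only some of the variables. This is an ambient deformation, so it is admissible at any junction. It is an analogue of the test function $x\cdot\nabla u$ of Cabré, Figalli, Ros-Oton and Serra [CFRS] for semilinear equations.

Let $\Pi$ denote an $m$-dimensional linear subspace of $\mathbb R^{n+1}$, and also the orthogonal projection onto it. Put
$$z=\Pi x,\qquad s=|\Pi\nu|,\qquad \sigma=z\cdot\nu.$$
The formulas below do not depend on the sign of $\nu$. Integrals are taken against the weight measure of the varifold, and $\nabla$, $\operatorname{div}$ are tangential.

**Proposition 2.1.** *For a stable varifold and $\varphi\in C_c^\infty(\mathbb R^{n+1})$,*
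$$
\int(m-2+s^2)s^2\varphi^2\le\int \sigma^2|\nabla\varphi|^2+2\varphi\,\nabla\varphi\cdot(2\sigma\Pi\nu-s^2z). \tag{2}
$$

*Proof.* Restrict $DX$ to a tangent plane, and let $T$ and $\beta$ be its tangential and normal parts. The second variation along $x+tX$ is $\int|\beta|^2+(\operatorname{tr}T)^2-\operatorname{tr}(T^2)$; see [LS, §9].

Take $X=\varphi z$. Let $G$ be the tangential part of $\Pi$ and let $w=(\Pi\nu)^\top$. Then
$$\operatorname{tr}G=m-s^2,\quad \operatorname{tr}G^2=m-2s^2+s^4,\quad |w|^2=s^2-s^4,\quad Gz^\top=z^\top-\sigma w.$$
We have $T=\varphi G+z^\top\otimes\nabla\varphi$ and $\beta=\varphi w+\sigma\nabla\varphi$. Hence
$$
\begin{aligned}
|\beta|^2&=(s^2-s^4)\varphi^2+2\varphi\sigma\, w\cdot\nabla\varphi+\sigma^2|\nabla\varphi|^2,\\
(\operatorname{tr}T)^2-\operatorname{tr}(T^2)&=(m-1)(m-2s^2)\varphi^2+2\varphi\nabla\varphi\cdot\big((m-1-s^2)z+\sigma w\big).
\end{aligned}
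$$
Add these two lines and subtract
$$(m-1)\operatorname{div}(\varphi^2z)=(m-1)\big((m-s^2)\varphi^2+2\varphi\, z\cdot\nabla\varphi\big),$$
whose integral vanishes by stationarity. This gives (2). ∎

**Corollary 2.2.** *If $m\ge2$ and $\int s^2<\infty$, then $s=0$ almost everywhere.*

*Proof.* We have $|\sigma|\le s|z|$ and $|2\sigma\Pi\nu-s^2z|=s^2|z|$. Take $0\le\varphi\le1$ equal to $1$ on $B_R$, supported in $B_{2R}$, with $|D\varphi|\le2/R$. Then (2) gives $\int_{B_R}s^4\le C\int_{B_{2R}\setminus B_R}s^2\to0$. ∎

We also need the radial form of (2) for $m=n$. Put $r=|z|$ and $t=\sigma/r$ (with $t=0$ where $r=0$), so that $t^2\le s^2$. Let $\varphi=\varphi(r)$ and $\psi=r\varphi'$. Then $\nabla\varphi=\varphi'(z/r-t\nu)$, and (2) becomes
$$
\int (n-2)s^2\varphi^2+(s^2\varphi+t^2\psi)^2\le\int 2(2t^2-s^2)\varphi\psi+t^2\psi^2. \tag{3}
$$
This holds whenever $\varphi(|z|)$ is smooth and has compact support on the varifold.

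### Proof of Theorem C(i)

A stationary integral varifold in a slab has Euclidean volume growth by [CM], so we may assume this growth. Write $x=(z,h)\in\mathbb R^n\times\mathbb R$, with $|h|\le1$ on $V$. Then $s=|\nabla h|$. Let $\eta_R=\eta(r/R)$, where $\eta$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Testing stationarity with $\eta_R^2h\,Dh$ gives
$$\int_{r\le R}s^2\le4\int h^2|\nabla\eta_R|^2\le CR^{n-2}\qquad(R\ge1).$$
If $n=2$, Corollary 2.2 now gives $s=0$. Assume $n\geq3$, and note that this bound implies $\int s^2(1+r)^{-n}<\infty$.

We first prove a weighted estimate, of a kind that also appears in [CM]. Test stationarity with $2Fh\,Dh-h^2DF$, where $F=(1+r^2)^{1-n/2}\eta_R$. This gives
$$2\int Fs^2=\int h^2\big(\Delta_{\mathbb R^n}F-D^2F(\nu,\nu)\big).$$
Since $(1+r^2)^{1-n/2}$ is superharmonic on $\mathbb R^n$, we have $\Delta_{\mathbb R^n}F\le CR^{-n}\mathbf 1_{\{r\le 2R\}}$. Also $|D^2F(\nu,\nu)|\le Cs^2(1+r)^{-n}$. Letting $R\to\infty$,
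$$\int s^2(1+r)^{2-n}<\infty. \tag{4}$$

Now put $\gamma=(n-2)/2\le4$ and $\kappa=r^2/(1+r^2)$, and use (3) with $\varphi=(1+r^2)^{-\gamma/2}\eta_R$. On $\{r\le R\}$ we have $\psi=-\gamma\kappa\varphi$. There the left integrand of (3) minus the right one equals
$$
\varphi^2\big[2\gamma(1-\kappa)s^2+\gamma\kappa(4-\gamma\kappa)t^2+(s^2-\gamma\kappa t^2)^2\big]\ \ge\ (n-2)s^2(1+r^2)^{-n/2}.
$$
On $\{R\le r\le2R\}$ both integrands are $O(R^{2-n}s^2)$. By (4),
$$(n-2)\int_{r\le R}s^2(1+r^2)^{-n/2}\le CR^{2-n}\int_{R\le r\le2R}s^2\longrightarrow0.$$

So $s=0$ almost everywhere. Stationarity now says that the weight measure is invariant under horizontal translations. The lower bound on the multiplicity and the volume growth then show that the support consists of finitely many horizontal hyperplanes. ∎

## 3. The ends

**Lemma 3.1.** *Let $2\le n\le6$. Let $\Sigma\to\mathbb R^{n+1}$ be a connected, complete, two-sided minimal immersion with compact boundary, stable for variations supported in its interior. If $n\ge3$, assume Euclidean volume growth. Then $\Sigma$ is proper and has finitely many ends. Moreover:*

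1. *If $n=2$, it has quadratic area growth, and each embedded end is the graph over a plane of a function $w$ with $Dw=cz/r^2+O(r^{-2})$.*
2. *If $n\ge3$, each end is the graph, over the exterior of a ball in an affine hyperplane, of a function $w$ with $|D^jw|\le C_jr^{2-n-j}$ for all $j\geq0$.*

*Proof.* For $n=2$, Fischer-Colbrie's theorem says that a complete orientable minimal surface of finite index, with compact boundary, has finite total curvature [FC, MP]. The remaining assertions are the classical description of such ends [JM, Sc].

For $n\ge3$ and empty boundary the lemma is due to Tysk [T], given the curvature estimates quoted below. We include the argument to show that the boundary plays no role.

Intrinsic unit balls away from the boundary have volume bounded below, so the growth assumption implies properness. The curvature estimate for two-sided stable immersions with a volume bound ([SSY] for $n\le5$, [Be] for $n=6$) gives $|A|\le C/|x|$ outside a ball. By the monotonicity formula, blow-downs subconverge smoothly away from the origin to stable minimal cones with compact immersed links. These are flat by Simons' theorem [Si]. Hence $|x||A|\to0$ and $|\nabla|x||\to1$. Since $S^{n-1}$ is simply connected, there are finitely many ends, and the rescaled annuli of each end are close to flat annuli of multiplicity one.

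Simons' inequality $|A|\Delta|A|+|A|^4\ge\frac2n|\nabla|A||^2$ shows that $f=|A|^{(n-2)/n}$ satisfies $\Delta f+|A|^2f\ge0$ where $f>0$. For $0<\beta<n-2$,
$$\Delta|x|^{-\beta}\le-\beta(n-2-\beta)|x|^{-\beta-2},$$
so $|x|^{-\beta}$ is a positive strict supersolution of $\Delta+|A|^2$ far out. Compare $f$ with $C|x|^{-\beta}+\epsilon|x|^{-\beta'}$, where $0<\beta'<(n-2)/n$, and let $\epsilon\to0$. This gives $f\le C|x|^{-\beta}$. Taking $\beta$ close to $n-2$ yields $|A|=O(|x|^{-2})$.

The normal therefore converges on each end, and the end is a graph of bounded slope. Such minimal graphs are regular at infinity [Sc, Proposition 3], which together with interior estimates gives assertion 2. ∎

## 4. Proofs of Theorems A(a), A(c) and C(ii)

In Theorem A the sheets have finitely many components, and Lemma 3.1 applies to each of them. In particular $M$ is proper and defines a stable varifold.

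In Theorem C(ii), remove a large ball whose boundary is transversal to the support. What remains is properly embedded in a simply connected region, so it is two-sided. It has finitely many components, each of constant multiplicity, and Lemma 3.1 applies to them.

**Theorems A(a) and C(ii).** The ends are disjoint graphs of sublinear growth, so they are all parallel to one hyperplane $\Pi$. It suffices to prove $s=0$.

If $n\geq3$, then $s^2=O(r^{2-2n})$ is integrable and Corollary 2.2 applies.

If $n=2$, then $s^2=O(r^{-2})$ and $s^2-t^2=O(r^{-4})$. Choose a nonincreasing $\varphi$ equal to $1$ on $[0,R]$ and to $0$ on $[R^2,\infty)$, with $|\psi|\le C/\log R$. Since $\varphi\psi\le0$, (3) gives
$$\int_{r\le R}s^4\le\int 2|\psi|(s^2-t^2)+t^2\psi^2\le\frac{C}{\log R}\longrightarrow 0.\qquad∎$$

**Theorem A(c).** We use the averaging argument of [W1, W2]. The Gram matrix of the $\nu_i$ is constant on $\Gamma$. So there are an orthonormal normal frame $X_1,X_2$ along $\Gamma$ and constants $c_{ij}$ with $X_j\cdot\nu_i=c_{ij}$ and $c_{i1}^2+c_{i2}^2=1$.

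Insert $\phi_i=c_{ij}\eta(x)$ in (1) and sum over $j=1,2$. The boundary terms cancel, leaving
$$\sum\theta_i\int_{\Sigma_i}|A|^2\eta^2\le\sum\theta_i\int_{\Sigma_i}|\nabla\eta|^2.$$
By Lemma 3.1 the area growth is quadratic, so logarithmic cutoffs give $A=0$. ∎

## 5. Triple junctions: proof of Theorem A(b)

Suppose that $M$ has three connected, pairwise transversal sheets. The closed $(n-1)$-manifold $\Gamma$ cannot be immersed in $\mathbb R^{n-1}$, so it lies in at most one hyperplane. Hence **at most one sheet is flat**. For $n=2$ this contradicts Theorem A(c), so assume $n\ge3$. By transversality, $\phi$ is admissible exactly when $\sum\theta_i\phi_i=0$ on $\Gamma$.

Call $u$ *harmonic on $M$* if it is continuous, smooth and harmonic on each sheet, and satisfies $\sum\theta_i\partial_{\tau_i}u=0$ on $\Gamma$. Let $\mathcal B$ be the space of such functions that have a finite limit on every end.

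These limits can be prescribed arbitrarily. Indeed, minimize the weighted Dirichlet energy on $\{|x|\le R\}$ with the given constants as boundary values, and let $R\to\infty$. The superharmonic function $|x|^{2-n}$ is a barrier on the ends, and smoothness up to $\Gamma$ is standard regularity for transmission problems. By the maximum principle, $\dim\mathcal B$ is therefore the number of ends. On each end, $u-\lim u=O(r^{2-n})$ and $\nabla u=O(r^{1-n})$.

The next lemma uses the test functions of Ros [R] and Savo [Sa], in the form used in [ACS, L]. The new point is that they are admissible at a triple junction and produce no boundary term.

**Lemma 5.1.** *If $u\in\mathcal B$, then $S=\nabla^2u$ commutes with $A=-D\nu$ on every sheet.*

*Proof.* Consider $\Phi=\nu\wedge\nabla u$, with values in $\Lambda^2\mathbb R^{n+1}$. On $\Gamma$ write $\nabla u=a+b_i\tau_i$, where $a=\nabla^\Gamma u$ and $\sum\theta_ib_i=0$. Since $\sum\theta_i\nu_i=0$ and $\nu_i\wedge\tau_i$ is independent of $i$, we get $\sum\theta_i\Phi_i=0$. So every component $\Phi^\alpha$ is admissible.

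The Gauss and Codazzi equations give, componentwise,
$$\Delta\nu=-|A|^2\nu,\qquad \Delta(\nabla u)=-2A^2\nabla u+2\langle A,S\rangle\nu.$$
Let $e_j$ be principal directions, with principal curvatures $\lambda_j$. Using $D_{e_j}\nabla u=Se_j+\langle Ae_j,\nabla u\rangle\nu$, we obtain
$$
L\Phi:=\Delta\Phi+|A|^2\Phi=-2\sum_jAe_j\wedge Se_j=-2\sum_{j<l}(\lambda_j-\lambda_l)S_{jl}\,e_j\wedge e_l. \tag{5}
$$
In particular $\langle\Phi,L\Phi\rangle=0$.

Let $\mathrm{II}$ be the vector-valued second fundamental form of $\Gamma$. On $\Gamma$ we have
$$S(\tau_i,a)=a(b_i)+\mathrm{II}(a,a)\cdot\tau_i,\qquad S(\tau_i,\tau_i)=-\Delta_\Gamma u-k_ib_i.$$
Since $|\Phi|=|\nabla u|$, it follows that
$$
\tfrac12\partial_{\tau_i}|\Phi|^2+k_i|\Phi|^2=a(b_i)-b_i\Delta_\Gamma u+\big(\mathrm{II}(a,a)-|a|^2H_\Gamma\big)\cdot\tau_i.
$$
The right side is linear in $(b_i,\tau_i)$, so its weighted sum over $i$ vanishes.

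Let $\eta_R$ be a standard cutoff between $B_R$ and $B_{2R}$. Integrating by parts,
$$\sum_\alpha Q(\eta_R\Phi^\alpha)=\sum_i\theta_i\int_{\Sigma_i}|\nabla\eta_R|^2|\nabla u|^2\longrightarrow0.$$
Let $\zeta$ be compactly supported in the interior of $\Sigma_i$. For large $R$, the Cauchy–Schwarz inequality for $Q\ge0$ gives
$$\Big(\theta_i\int\zeta\, L\Phi^\alpha\Big)^2\le Q(\zeta)\,Q(\eta_R\Phi^\alpha).$$
Thus $L\Phi=0$, and (5) proves the lemma. ∎

**Lemma 5.2.** *Suppose that $M$ has at least two ends and that $\Sigma_i$ is noncompact and non-flat. Then there is an affine function $w$ on $\mathbb R^{n+1}$ such that $u|_{\Sigma_i}\in\operatorname{span}\{1,w\}$ for every $u\in\mathcal B$.*

*Proof.* Fix an end $E$ of $\Sigma_i$, and let $w$ be the height above its asymptotic hyperplane. On $E$, the function $w$ is harmonic and tends to $0$. By analyticity it is not identically zero.

*Leading terms.* Let $v\not\equiv0$ be any harmonic function on $E$ tending to $0$, so that $v=O(r^{2-n})$. In graph coordinates $g^{jl}\partial_{jl}v=0$, where $g^{jl}-\delta^{jl}=O(r^{2-2n})$ with the corresponding derivative bounds. The Kelvin transform of $v$ is bounded. It therefore extends across the origin as a solution of an elliptic equation with $C^2$ principal coefficients, equal to $\delta^{jl}$ at the origin, and Lipschitz lower-order coefficients.

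Such a solution vanishes to finite order [Ar] and is asymptotic to a nonzero homogeneous harmonic polynomial [Br]. By interior estimates, there is $d\ge n-2$ such that $R^dv(R\,\cdot)$ converges in $C^2_{\rm loc}(\mathbb R^n\setminus\{0\})$ to a nonzero harmonic function $v_\infty$, homogeneous of degree $-d$.

*Commutation.* Let $v\in\mathcal B$ tend to zero on $E$ without vanishing identically there. Since $\nabla^2w$ is a multiple of $A$, Lemma 5.1 shows that $D^2v_\infty$ and $D^2w_\infty$ commute. The radial direction is a simple eigendirection of $D^2r^{2-n}$. So if one of $v_\infty,w_\infty$ is a multiple of $r^{2-n}$, then $z$ is an eigenvector of the Hessian of the other. By Euler's identity that other function has radial gradient, so it is a multiple of $r^{2-n}$ too.

*Conclusion.* First take $v\in\mathcal B$ with limit $0$ on $E$ and $1$ on the other ends. It is positive, by the strong maximum principle and Hopf's lemma along $\Gamma$. So $v_\infty\ge0$, which forces $v_\infty=cr^{2-n}$. Hence $w_\infty$ is a nonzero multiple of $r^{2-n}$.

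Now let $u\in\mathcal B$ be arbitrary. Choose constants such that $v=u-c_0-c_1w$ is $o(r^{2-n})$ on $E$. The Hessian of $v$ commutes with $\nabla^2 w$. If $v\not\equiv0$ on $E$, the commutation argument makes $v_\infty$ a multiple of $r^{2-n}$, a contradiction. So $v=0$ on $E$, and hence on $\Sigma_i$ by unique continuation. ∎

**Lemma 5.3.** *If $M$ has at least three ends, they are all parallel.*

*Proof.* If every noncompact sheet is flat, there is only one such sheet and we are done. So let $\Sigma_1$ be noncompact and non-flat. Since $\dim\mathcal B\ge3$, Lemma 5.2 gives a nonzero $u\in\mathcal B$ that vanishes on $\Sigma_1$, and hence on $\Gamma$.

If $u$ vanished on a second sheet, it would have zero Cauchy data on the third, and so would vanish everywhere. Thus $u$ is nontrivial on both $\Sigma_2$ and $\Sigma_3$. By the maximum principle, both are noncompact. One of them, say $\Sigma_2$, is non-flat.

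On $\Sigma_2$, the bounded function $u$ is a nonconstant affine function that vanishes on $\Gamma$. Its zero set $P$ is the unique hyperplane containing $\Gamma$, and all ends of $\Sigma_2$ are parallel to $P$. The same holds for $\Sigma_3$ if it is non-flat; if it is flat, it lies in $P$. Repeating the argument with $\Sigma_1$ and $\Sigma_2$ exchanged shows that the ends of $\Sigma_1$ are parallel to $P$ as well. ∎

We can now finish the proof. There is a $2$-plane $\Pi$ parallel to every end: this follows from Lemma 5.3 if there are at least three ends, and from $n+1\ge4$ otherwise. Then $s^2=O(|x|^{2-2n})$ is integrable, so $s\equiv0$ by Corollary 2.2.

Thus $\Pi$ is tangent to all three sheets, and by transversality it is tangent to $\Gamma$. For $0\ne e\in\Pi$, the function $x\cdot e$ then has no critical point on the compact manifold $\Gamma$. This contradiction proves Theorem A(b). ∎

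## 6. Proof of Theorem B

We attach $n+1$ slightly tilted planar ends to a disc. The linearized energy is the trace of the polarization tensor of the disc minus a multiple of its volume. The classical extremal property of balls for polarization (see [PS]) suggested the construction, but we prove what we need directly.

Let $N=n+1$. Let $a_1,\dots,a_N\in\mathbb R^n$ be the vertices of a regular simplex, normalized so that
$$\sum a_i=0,\qquad\sum a_i\otimes a_i=I. \tag{6}$$
Write $z=r\omega$, and put $B=\{r\le1\}$, $E=\{r\geq1\}$, $\mathbb S=\{r=1\}$. Let $\Lambda_0$ and $\Lambda$ be the interior and exterior Dirichlet-to-Neumann operators of $\mathbb S$. On spherical harmonics of degree $\ell$ they act by $\ell$ and $\ell+n-2$. Define
$$\mathcal Lf=\omega\cdot\Lambda(f\omega)-(n-1)f.$$
This is a self-adjoint elliptic operator of order one, and $\mathcal L1=0$.

Let $f$ be the restriction of a homogeneous harmonic polynomial $P$ of degree $\ell\ge1$. Then $f\omega$ is the sum of $DP/(2\ell+n-2)$, which has degree $\ell-1$, and a spherical harmonic of degree $\ell+1$. Since $\omega\cdot DP=\ell f$, the eigenvalues of $\mathcal L$ are
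$$\mu_0=0,\qquad\mu_\ell=\ell-\frac{2\ell}{2\ell+n-2}\quad(\ell\ge1). \tag{7}$$
All of them are positive, except $\mu_0$ and, when $n=2$, $\mu_1=0$.

### Step 1. The equations

Fix $\alpha\in(0,1)$ and $\delta=n-\frac32$. Let $C^{j,\alpha}_{-\delta}(E)$ be the usual weighted Hölder space of functions of size $O(r^{-\delta})$. Odd homogeneous harmonic functions have degree at least $1$ or at most $1-n$. So on odd functions, $u\mapsto(\Delta u,u|_{\mathbb S})$ is an isomorphism
$$C^{2,\alpha}_{-\delta}(E)\to C^{0,\alpha}_{-\delta-2}(E)\times C^{2,\alpha}(\mathbb S).$$

Our unknowns are an even $f\in C^{2,\alpha}(\mathbb S)$ of mean zero, an odd $g\in C^{2,\alpha}(\mathbb S)$, and $\lambda\in\mathbb R$. Put $\Omega=\{r<1+f(\omega)\}$. Identify $\overline\Omega$ and $\mathbb R^n\setminus\Omega$ with $B$ and $E$ by the odd map $z\mapsto z+\chi(r)f(\omega)\omega$, where $\chi\in C_c^\infty(0,\infty)$ equals $1$ near $r=1$.

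For small $(\epsilon,f,g)$, the implicit function theorem gives an odd function $u_0$ on $\Omega$, and odd functions $u_i\in a_i\cdot z+C^{2,\alpha}_{-\delta}$ outside $\Omega$ for $1\le i\le N$, such that
$$\operatorname{div}(Du_i/W_i)=0,\qquad W_i=(1+\epsilon^2|Du_i|^2)^{1/2},\qquad u_i=g\text{ on }\partial\Omega.$$
They depend smoothly on the parameters. The graphs $\Sigma_0,\dots,\Sigma_N$ of the functions $\epsilon u_i$ are minimal and have a common boundary $\Gamma$. Give them the weights
$$\theta_0=N-\tfrac12\lambda\epsilon^2,\qquad\theta_1=\dots=\theta_N=1.$$

Let $\mathbf n$ be the outer unit normal of $\Omega$, and set
$$d_i=\partial_{\mathbf n}u_i,\qquad \kappa=(1+\epsilon^2|\nabla^{\partial\Omega}g|^2)^{1/2},\qquad \mathbf m=(-\epsilon\nabla^{\partial\Omega}g,1)/\kappa.$$
Then $\mathbf n,\mathbf m$ form an orthonormal normal frame of $\Gamma$. In this section we use upward normals, which does not affect stability. We have
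$$\nu_i=\frac{\kappa\mathbf m-\epsilon d_i\mathbf n}{W_i},\qquad\tau_i=\pm\frac{\kappa\mathbf n+\epsilon d_i\mathbf m}{W_i}, \tag{8}$$
with the plus sign for $i=0$ only. For $\epsilon\ne0$, the condition $\sum\theta_i\tau_i=0$ is therefore equivalent to $F_1=F_2=0$, where
$$
F_1=\sum_{i\geq1}\frac{|Du_i|^2}{W_i(1+W_i)}-\frac{N|Du_0|^2}{W_0(1+W_0)}-\frac{\lambda}{2W_0},\qquad
F_2=\frac{\theta_0d_0}{W_0}-\sum_{i\ge1}\frac{d_i}{W_i}.
$$
These are smooth maps, also at $\epsilon=0$, into the even and the odd part of $C^{1,\alpha}(\mathbb S)$ respectively.

### Step 2. Existence

At $(\epsilon,f,g)=0$ we have $u_0=0$ and $u_i=(1-r^{-n})\,a_i\cdot z$. On $\mathbb S$ this gives $d_i=n\,a_i\cdot\omega$ and $\partial_r^2u_i=-(n-1)d_i$. By (6), $F_1=F_2=0$ when $\lambda=n^2$.

Linearizing in $(f,g,\lambda)$ at this point, we find $\dot d_0=\Lambda_0\dot g$ and
$$\dot d_i=\Lambda(\dot fd_i-\dot g)-(n-1)\dot fd_i\qquad(i\ge1).$$
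Using (6) again,
$$\dot F_1=n^2\mathcal L\dot f-\tfrac12\dot\lambda,\qquad\dot F_2=N(\Lambda_0+\Lambda)\dot g.$$
By (7) and ellipticity, this is an isomorphism between our spaces. So for small $\epsilon$ there is a solution $(f,g,\lambda)$, which tends to $(0,0,n^2)$ as $\epsilon\to0$.

The solution also depends smoothly on the $a_i$. By local uniqueness, rotating the $a_i$ rotates $f$ and $g$. Hence $f$ and $g$ are $C^\infty$, and the sheets are smooth up to $\Gamma$.

For small $\epsilon>0$ we thus obtain a complete minimal $M_\epsilon$ with Euclidean volume growth. Its exterior sheets are not flat, because $u_i$ is close to a non-affine function. The weight $\theta_0$ is rational for arbitrarily small $\epsilon>0$, and then a common multiple of the weights is integral.

### Step 3. The limiting second variation

The function $p_i=1/W_i$ is a positive Jacobi field on $\Sigma_i$. Substituting $\phi_i=p_iv_i$ in (1) gives
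$$Q_\epsilon(v)=\sum_{i\geq 0}\theta_i\Big(\int_{\Sigma_i}p_i^2|\nabla v_i|^2+\int_\Gamma(k_ip_i^2+p_i\partial_{\tau_i}p_i)v_i^2\Big).$$
By (8), admissibility means that on $\Gamma$ the vector $(v_0,\dots,v_N)$ lies in the span of $\mathbf 1=(1,\dots,1)$ and $\mathbf d^\epsilon=(d_0,\dots,d_N)$.

Let $\mathcal X$ be the completion of $C^\infty(B)\times C_c^\infty(E)^N$ in the norm
$$\|v\|^2=\sum_i\Big(\int|Dv_i|^2+\int_{\mathbb S}v_i^2\Big).$$
For $n=2$ it contains the constants, by logarithmic cutoff. Let $\mathcal X_\epsilon$ be the closed subspace defined by admissibility. Smooth compactly supported admissible tuples are dense in it.

As $\epsilon\to0$, the metrics converge uniformly to the Euclidean metric, $p_i\to1$ in $C^1$, and $\Gamma\to\mathbb S$ in $C^2$. So $Q_\epsilon$ converges, in the norm of bounded forms on $\mathcal X$, to
$$Q_0(v)=N\int_B|Dv_0|^2+\sum_{i\ge1}\int_E|Dv_i|^2+(n-1)\int_{\mathbb S}\Big(Nv_0^2-\sum_{i\ge1}v_i^2\Big).$$

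An element $v\in\mathcal X_0$ has traces $v_0=\zeta$ and $v_i=\zeta+n\xi\,a_i\cdot\omega$, with $\zeta,\xi\in H^{1/2}(\mathbb S)$. Write $v$ as the harmonic extension of its trace plus a remainder $v^\circ$ with zero trace. Then (6) gives
$$Q_0(v)=Q_0(v^\circ)+N\sum_\ell(2\ell+n-2)\|\zeta_\ell\|_{L^2}^2+n^2\sum_\ell\mu_\ell\|\xi_\ell\|_{L^2}^2,$$
where $\zeta_\ell,\xi_\ell$ are the components of degree $\ell$.

Here $Q_0(v^\circ)\ge\|v^\circ\|^2$, and the coefficients grow linearly in $\ell$. They vanish only for $\xi_0$ if $n\ge3$, and only for $\xi_0,\xi_1,\zeta_0$ if $n=2$. Hence $Q_0$ is coercive on a closed subspace $\mathcal Y\subset\mathcal X_0$ of codimension $c$, where $c=1$ for $n\geq3$ and $c=4$ for $n=2$.

### Step 4. Stability

Fix a bounded extension operator $\mathrm{Ext}:H^{1/2}(\mathbb S)^{N+1}\to\mathcal X$, and put
$$T_\epsilon v=v+n^{-2}\,\mathrm{Ext}\big((v|_{\mathbb S}\cdot\mathbf d^0)(\mathbf d^\epsilon-\mathbf d^0)\big).$$
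We have $\mathbf d^0\perp\mathbf 1$, $|\mathbf d^0|=n$, and $\mathbf d^\epsilon\to\mathbf d^0$ in $C^1$. So $T_\epsilon\to I$ in operator norm and $T_\epsilon\mathcal X_0=\mathcal X_\epsilon$. For small $\epsilon$, the form $Q_\epsilon$ is therefore coercive on $T_\epsilon\mathcal Y$, which has codimension $c$ in $\mathcal X_\epsilon$.

The remaining directions come from exact symmetries. Dilations and translations preserve minimality, so their normal speeds are $Q$-orthogonal to all compactly supported admissible functions.

- The dilation corresponds to $v_i=u_i-z\cdot Du_i$. For $i\ge1$ this is $O(r^{-\delta})$, with gradient $O(r^{-\delta-1})$. Hence it lies in $\mathcal X_\epsilon$.
- The translations correspond to $v_i=1$ and $v_i=\partial_ju_i$. These differ from constants by terms with the same decay. Hence for $n=2$ they also lie in $\mathcal X_\epsilon$.

These $c$ elements are linearly independent. Indeed, $\mathbf d^\epsilon$ is nowhere parallel to $\mathbf 1$, so the sheets are nowhere all tangent to one another. A field $\mu x+e$ tangent to all sheets is therefore tangent to $\Gamma$. Its flow preserves the compact set $\Gamma$, which forces $\mu=0$ and $e=0$.

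They thus span a $c$-dimensional subspace $\mathcal K$ of the kernel of the bilinear form $Q_\epsilon$ on $\mathcal X_\epsilon$. By coercivity, $\mathcal K\cap T_\epsilon\mathcal Y=0$. Hence $\mathcal X_\epsilon=\mathcal K\oplus T_\epsilon\mathcal Y$ and $Q_\epsilon\ge0$. So $M_\epsilon$ is stable. ∎

## 7. Proof of Theorem D

Let $\alpha=1/10$ and consider the helicoidal strip
$$(y,t)\mapsto(\sinh y\cos t,\ \sinh y\sin t,\ t),\qquad (y,t)\in\mathbb R\times[0,\alpha].$$
Its metric is $\cosh^2y\,(dy^2+dt^2)$, and $|A|^2=2\cosh^{-4}y$.

Let the generators $R_0,R_1$ of the free product $G=\mathbb Z_q*\mathbb Z_q$ act on $\mathbb R^3$ as the rotations by $2\pi/q$ about the two boundary lines. For each $g\in G$ take a copy of the strip, moved by $g$. Glue the copies $g$ and $gR_0$ along $t=0$, and the copies $g$ and $gR_1$ along $t=\alpha$.

The result is $M=\mathcal T\times\mathbb R$, where $\mathcal T$ is the $q$-regular tree with edges of length $\alpha$. Along each junction line, $q$ strips meet at equal angles, so $M$ is minimal. It is complete, because its metric dominates the product metric. Its area grows at least exponentially, because the length of balls in $\mathcal T$ does.

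Colour the strips by the homomorphism $G\to\mathbb Z_q$ that sends both generators to $1$. The colour classes are sheets $\Sigma_i$ with common oriented boundary $\Gamma$, and $\tau_i\cdot\tau_j=\cos(2\pi(i-j)/q)$.

It remains to prove stability. Since $H_\Gamma=0$, formula (1) gives
$$Q(\phi)\ge\sum_e\int_{\mathbb R}\int_0^\alpha\big((\partial_t\phi_e)^2-2\phi_e^2\big)\,dt\,dy, \tag{9}$$
where $e$ runs over the edges of $\mathcal T$.

Fix $y$. Orient all edges towards one end of $\mathcal T$, so that each vertex has exactly one outgoing edge. Parametrize each edge from tail to head, and regard $\phi(t)=(\phi_e(y,t))_e$ as a finitely supported vector in $\ell^2$.

At a vertex the $q$ normals are equally spaced. Admissibility therefore implies that each of the $q$ values $\phi_e^2$ there is at most $2/q$ times their sum. Apply this to the outgoing edge and sum over all vertices:
$$\|\phi(0)\|^2\le\frac2{q-2}\|\phi(\alpha)\|^2\le\frac23\|\phi(\alpha)\|^2.$$

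Put $D=\int_0^\alpha\|\phi'\|^2dt$, so that $\|\phi(t)-\phi(\alpha)\|\le\sqrt{\alpha D}$ for all $t$. Since $1-\sqrt{2/3}>1/6$, we get $\|\phi(\alpha)\|\le6\sqrt{\alpha D}$, and then $\|\phi(t)\|\le7\sqrt{\alpha D}$. Hence
$$2\int_0^\alpha\|\phi\|^2dt\le98\alpha^2D\le D.$$
By (9), $Q\geq0$. ∎

## References

- [ACS] L. Ambrozio, A. Carlotto, B. Sharp, *Comparing the Morse index and the first Betti number of minimal hypersurfaces*, J. Differential Geom. 108 (2018).
- [Ar] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).
- [Be] C. Bellettini, *Extensions of Schoen–Simon–Yau and Schoen–Simon theorems via iteration à la De Giorgi*, Invent. Math. 240 (2025).
- [Br] L. Bers, *Local behavior of solutions of general linear elliptic equations*, Comm. Pure Appl. Math. 8 (1955).
- [CFRS] X. Cabré, A. Figalli, X. Ros-Oton, J. Serra, *Stable solutions to semilinear elliptic equations are smooth up to dimension 9*, Acta Math. 224 (2020).
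- [CM] T. H. Colding, W. P. Minicozzi II, *Minimal submanifolds confined in space*, arXiv:2605.15031.
- [FC] D. Fischer-Colbrie, *On complete minimal surfaces with finite Morse index in three manifolds*, Invent. Math. 82 (1985).
- [JM] L. Jorge, W. H. Meeks III, *The topology of complete minimal surfaces of finite total Gaussian curvature*, Topology 22 (1983).
- [L] C. Li, *Index and topology of minimal hypersurfaces in $\mathbb R^n$*, Calc. Var. PDE 56 (2017).
- [LLX] J. Li, C. Lu, C. Xia, *Stable capillary minimal hypersurfaces in $\mathbb R^4_+$*, arXiv:2609.24251.
- [LS] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.
- [MP] W. H. Meeks III, J. Pérez, *The classical theory of minimal surfaces*, Bull. Amer. Math. Soc. 48 (2011).
- [PS] G. Pólya, G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton, 1951.
- [R] A. Ros, *One-sided complete stable minimal surfaces*, J. Differential Geom. 74 (2006).
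- [Sa] A. Savo, *Index bounds for minimal hypersurfaces of the sphere*, Indiana Univ. Math. J. 59 (2010).
- [Sc] R. Schoen, *Uniqueness, symmetry, and embeddedness of minimal surfaces*, J. Differential Geom. 18 (1983).
- [Si] J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968).
- [SSY] R. Schoen, L. Simon, S.-T. Yau, *Curvature estimates for minimal hypersurfaces*, Acta Math. 134 (1975).
- [T] J. Tysk, *Finiteness of index and total scalar curvature for minimal hypersurfaces*, Proc. Amer. Math. Soc. 105 (1989).
- [W1] G. Wang, *Curvature estimates for stable minimal surfaces with a common free boundary*, Calc. Var. PDE 61 (2022), 138; arXiv:2102.09720.
- [W2] G. Wang, *Generalized Bernstein theorem for stable minimal Plateau surfaces*, arXiv:2210.11500.
- [WZ] G. Wang, X. Zhang, *Regularity of stable capillary minimal hypersurfaces*, arXiv:2605.20964.
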